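\documentclass{article}
\usepackage{amsmath,amssymb}
\def\sech{\mathop{\rm sech}\nolimits}
\def\de{\Delta\varepsilon}
\def\av#1{\langle #1\rangle}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Single valued solutions of the four-wave mixing model in photorefractive materials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Painlev\'e test has led Conte and Bugaychuk to conclude that the time-dependent single valued solutions of the damped four-wave mixing model are those of its reduction to the variable $\xi=\sqrt z\,e^{-t/\tau}$. We show that this list is incomplete, and we complete it. For a purely nonlocal response, each elliptic solution of the reduction belongs to a one-parameter family of exact solutions, whose grating carries the additional factor $\exp(i\nu\sqrt z\,e^{t/\tau})$. The main result is the converse. For any coupling constant, every solution which is meromorphic in $t$ and in a root of $z$, has finite order in $z$, and has at least one movable pole, belongs to this family. The proof assumes no reduction to an ordinary differential equation.
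\end{abstract}

\noindent\textit{PACS} 02.30.Jr, 42.65

\section{The four-wave mixing model}

In a photorefractive crystal, interfering beams record an index grating and are in turn diffracted by it. For two pairs of waves with complex amplitudes $A_1,\dots,A_4$ and a grating with complex amplitude $\de$, this feedback is described by \cite{CB2008}
\begin{equation}
\left\lbrace
\begin{array}{l}
\partial_z A_1=-i\de A_2,\quad \partial_z\bar A_2=i\de\bar A_1,\quad
\partial_z\bar A_3=-i\de\bar A_4,\quad \partial_z A_4=i\de A_3,\\[3pt]
(\partial_t+a)\de=(\gamma/I_0)(A_1\bar A_2+\bar A_3A_4).
\end{array}\right.
\label{FWM}
\end{equation}
Here $a=1/\tau>0$ is the relaxation rate, $I_0$ is a positive constant and $\gamma\ne0$ is a complex constant. The response is called purely nonlocal when $\Re\gamma=0$.

Conte and Bugaychuk \cite{CB2008} applied the Painlev\'e test \cite{WTC} to (\ref{FWM}). As for other partially integrable equations \cite{Weiss}, the test constrains the singular manifold, and the solution of the constraint involves an arbitrary function. Assuming this function to be a gauge, a point which they left open, they concluded that time-dependent single valued solutions must come from the reduction $(z,t)\to\xi=\sqrt z\,e^{-at}$. In Ref.~\cite{CB2009} they restricted this conclusion to $\Re\gamma=0$, found a second constraint bearing on the phases, and integrated the reduction with elliptic functions. The stationary solution \cite{CB2009} and a variant of it with a uniformly rotating phase \cite{BC2009} are also known; they have no movable pole in the sense defined below. Group-invariant solutions of the closely related damped Raman equations were studied in Ref.~\cite{LMW}.

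The purpose of this article is to replace that conclusion by a theorem. Section \ref{secNew} presents solutions, new to our knowledge, which are as single valued as those of the reduction but do not belong to it. Sections \ref{secLocal} and \ref{secGlobal} prove that no other solution of finite order has movable poles. The precise statement is in Section \ref{secSummary}.

With the notation
\[
q=-i\de,\quad r=\bar q,\quad \kappa=-i\gamma/I_0,\quad
P=A_1\bar A_2+\bar A_3A_4,
\]
\[
N=-|A_1|^2+|A_2|^2-|A_3|^2+|A_4|^2,
\]
the model implies the closed system \cite{CB2009}
\begin{equation}
q_t+aq=\kappa P,\qquad P_z=qN,\qquad N_z=-2(rP+q\bar P),
\label{sys}
\end{equation}
which has the first integral
\begin{equation}
N^2+4P\bar P=K(t).
\label{K}
\end{equation}
The pairs $(A_1,A_2)$ and $(\bar A_3,\bar A_4)$ then solve the linear system
\begin{equation}
X_z=qY,\qquad Y_z=-rX.
\label{lin}
\end{equation}

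The solutions of the reduction are in general branched at $z=0$, so one fixed branch point must be allowed. Consider a solution with $q\not\equiv0$ on a real rectangle. By a translation, and the symmetry $(z,q,P,N)\to-(z,q,P,N)$, we put the branch point at $z=0$ and the rectangle in $z>0$. We use the following terms.
\begin{itemize}
\item The solution is \emph{single valued} if, for some integer $n\ge1$, $q$ extends to a meromorphic function of $(Z,t)\in\mathbb C^2$, where $z=Z^n$. Then $r(Z,t)=\overline{q(\bar Z,\bar t)}$, $P$, $\bar P$ and $N$ also extend meromorphically.
\item It has \emph{finite order} if there are a disc $\Delta$ of the $t$-plane and $\rho>0$ such that, on $\mathbb C\times\Delta$, $q$ is the quotient of two holomorphic functions which are $O(\exp|Z|^\rho)$.
\item A \emph{movable pole} is an irreducible component of the polar set of $q$ or $r$ which is noncharacteristic, i.e.~neither $Z=\mathrm{const}$ nor $t=\mathrm{const}$.
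\end{itemize}
Throughout, $s=e^{2at}$ serves as a local coordinate on the $t$-plane, and $\log s$ means $2at$.

\section{Solutions outside the reduction}
\label{secNew}

\subsection{The grating}

Let $\Re\gamma=0$, so that $\kappa$ is real. Take $(\xi,s)$ as independent variables and put
\begin{equation}
q=\frac{e^{-at}}{2\sqrt z}\,F,\qquad P=-\frac{a}{2\kappa s}\,G,\qquad N=-\frac{a}{2\kappa s}\,H.
\label{change}
\end{equation}
The system (\ref{sys}) becomes
\begin{equation}
G=F_\xi-\frac{2s}{\xi}F_s,\qquad G_\xi=FH,\qquad H_\xi=-2(\bar FG+F\bar G).
\label{FGH}
\end{equation}
Let $F=e^{i\nu s\xi}f(\xi)$, with $\nu$ a real constant. Then
\[
G=e^{i\nu s\xi}(f'-i\nu sf),\qquad
G_\xi=e^{i\nu s\xi}(f''+\nu^2s^2f),\qquad
\bar FG+F\bar G=(|f|^2)'.
\]
The time therefore enters $H=G_\xi/F$ only through an additive term, which the third equation (\ref{FGH}) does not see. This gives the exact solutions
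\begin{equation}
\left\lbrace
\begin{array}{l}
\displaystyle \de=\frac{i\,e^{-at}}{2\sqrt z}\,\exp\!\big(i\nu\sqrt z\,e^{at}\big)\,f(\xi),\qquad \xi=\sqrt z\,e^{-at},\\[8pt]
\displaystyle P=\frac{a}{2\kappa}\exp\!\big(i\nu\sqrt z\,e^{at}\big)\big(i\nu f-e^{-2at}f'\big),\\[8pt]
\displaystyle N=-\frac{a}{2\kappa}\Big(\nu^2e^{2at}+e^{-2at}(h-2|f|^2)\Big),\\[8pt]
f''=(h-2|f|^2)f,\qquad \nu,h\ \hbox{real constants}.
\end{array}\right.
\label{family}
\end{equation}
For $\nu=0$ these are the solutions of Ref.~\cite{CB2009}.

The equation for $f$ is the stationary nonlinear Schr\"odinger equation. With $w=|f|^2$, it has the first integrals $J=\Im(\bar ff')$ and $E=|f'|^2-hw+w^2$, and
\[
w'^2=-4w^3+4hw^2+4Ew-4J^2 .
\]
Assume $w$ nonconstant. If $E=J=0$, then $f=k\sech k(\xi-\xi_0)$ up to a constant phase, with $h=k^2$. Otherwise the cubic has simple roots and, in the notation of Weierstrass,
\begin{equation}
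w=\frac h3-\wp(\xi-\xi_1),\qquad
f\propto e^{-\zeta(\alpha)\xi}\,\frac{\sigma(\xi-\xi_1+\alpha)}{\sigma(\xi-\xi_1)},
\label{ell}
\end{equation}
with $\wp(\alpha)=h/3$, $\wp'(\alpha)=2iJ$. In both cases the solution (\ref{family}) is single valued with $n=2$, has finite order, and has movable poles.

Since $|G|^2=|f'|^2+\nu^2s^2w-2\nu sJ$, the first integral (\ref{K}) takes the value
\begin{equation}
K=\Big(\frac{a}{2\kappa s}\Big)^2R^2,\qquad R^2=(h+\nu^2s^2)^2-8\nu Js+4E.
\label{Kval}
\end{equation}
Every solution of the reduction of Refs.~\cite{CB2008,CB2009} has $K\propto e^{-4at}$, whatever its frequency parameter $\omega$ and the origins of $z$ and $t$. Hence \emph{for $\nu\ne0$ the solution (\ref{family}) does not belong to that reduction}.

\subsection{The wave amplitudes}

Give $R$ the sign of $-\kappa$. By (\ref{FGH}) and $H^2+4|G|^2=R^2$, the relations
\[
\frac XY=\frac{2G}{R+H},\qquad \frac{Y_\xi}{Y}=-\frac{2\bar FG}{R+H},\qquad |Y|^2=-\frac{a\,(R+H)}{4\kappa s}
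\]
are compatible. They define a solution of (\ref{lin}) with $X\bar Y=P$ and $|Y|^2-|X|^2=N$. In the case (\ref{ell}), put $2w_+=R+h+\nu^2s^2$ and define $\beta(t)$ by
\[
\wp(\beta)=h/3-w_+,\qquad \wp'(\beta)=2i(J-\nu sw_+),
\]
two conditions which are consistent by (\ref{Kval}). The addition formula for $\zeta$ then gives
\[
Y\propto e^{-(i\nu s+\zeta(\beta))\xi}\,\frac{\sigma(\xi-\xi_1+\beta)}{\sigma(\xi-\xi_1)},
\]
up to a factor depending only on $t$.

For any real function $\mu(t)$, a solution of (\ref{FWM}) is now
\[
(A_1,A_2)=(X,Y)\cosh\mu,\qquad (A_3,A_4)=(Y,-X)\sinh\mu .
\]
Its total intensity is $\sqrt K\cosh2\mu$, which can be held equal to $I_0$ as long as $K\le I_0^2$.

The simplest member of the family can be checked by direct substitution in (\ref{FWM}). For $\kappa>0$ it reads
\begin{equation}
\left\lbrace
\begin{array}{l}
A_1=\sqrt{a/(2\kappa)}\,\big(k\,e^{-at}\tanh k(\xi-\xi_0)+i\nu e^{at}\big),\qquad A_3=A_4=0,\\[4pt]
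A_2=\sqrt{a/(2\kappa)}\;k\,e^{-at}\exp\!\big(-i\nu\sqrt z\,e^{at}\big)\sech k(\xi-\xi_0),\\[4pt]
\de=\dfrac{ik\,e^{-at}}{2\sqrt z}\exp\!\big(i\nu\sqrt z\,e^{at}\big)\sech k(\xi-\xi_0).
\end{array}\right.
\end{equation}

\section{Local singularity analysis}
\label{secLocal}

From now on $\gamma$ is arbitrary, and we consider any single valued solution with a movable pole $\Gamma$.

\subsection{Leading behaviour}
\label{secLeading}

Near a generic point, $\Gamma$ has an equation $y\equiv z-g=0$, with $g=g(t)$ and $g_t\ne0$. Let the integers $\alpha,\beta$ be the orders of $q,r$ in $y$, with for instance $\alpha<0$. From (\ref{sys}),
\[
\kappa N=\frac{q_{zt}+aq_z}{q}=-\frac{g_t\,\alpha(\alpha-1)}{y^2}+O(y^{-1}),\qquad
\bar\kappa N=-\frac{g_t\,\beta(\beta-1)}{y^2}+O(y^{-1}).
\]
So $N$ has a double pole and $\kappa/\bar\kappa$ is positive. Hence $\kappa$ is real, and $\beta=\alpha$ or $\beta=1-\alpha$. The function $\kappa N_z=-2(\partial_t+2a)(qr)$ has a triple pole, therefore
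\begin{equation}
\Re\gamma=0,\qquad \alpha=\beta=-1 .
\end{equation}

In the variables $u=e^{at}q$, $v=e^{at}r$, $U=\kappa N/(2as)$, $W=uv$, the system becomes
\begin{equation}
u_{zs}=Uu,\qquad v_{zs}=Uv,\qquad sU_z=-2W_s,
\label{uv}
\end{equation}
and (\ref{K}) says that $U^2+4u_sv_s/s$ is independent of $z$. By the last equation (\ref{uv}), the noncharacteristic poles of $U$ are exactly the movable poles.

\subsection{Conditions at the Fuchs indices}

Let a prime on a function of $s$ denote $d/ds$, put $c=g'\ne0$, and expand
\[
u=\sum_{j\ge0}u_jy^{j-1},\quad v=\sum_{j\ge0}v_jy^{j-1},\quad
U=\sum_{j\ge0}U_jy^{j-2},\quad W=\sum_{j\ge0}W_jy^{j-2},
\]
with coefficients depending on $s$. The leading order gives $U_0=-2c$ and $W_0=-s$. For $j\ge1$,
\begin{align}
(j-2)u_{j-1}'-c\,j(j-3)u_j&=\sum_{i=1}^jU_iu_{j-i}\qquad\hbox{(and the same for $v$)},\label{rec1}\\
s(j-2)U_j&=2c(j-2)W_j-2W_{j-1}'.\label{rec2}
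\end{align}
At $j=1$, (\ref{rec1}) gives $2cW_1=-1-2sU_1$ and (\ref{rec2}) gives $sU_1=2cW_1-2$. Hence
\begin{equation}
U=-\frac{2c}{y^2}-\frac1{sy}+U_2+U_3y+\cdots,\qquad
W=-\frac s{y^2}+\frac1{2cy}+W_2+\cdots .
\label{polar}
\end{equation}
At $j=2$, (\ref{rec2}) reads $W_1'=0$. So $c$ is constant, and $\Gamma$ lies over a straight line of the $(z,s)$ plane,
\begin{equation}
z=z_0+cs .
\label{line}
\end{equation}

Define $\theta$ by $u_0'/u_0=1/(2s)+\theta$. Equation (\ref{rec1}) at $j=1,2$ gives
\[
\frac{u_1}{u_0}=\frac\theta{2c}-\frac1{4cs},\qquad
\frac{u_2}{u_0}=\frac{U_2}{2c}+\frac1{8c^2s^2}-\frac\theta{4c^2s}.
\]
At $j=3$ it reads $u_2'=U_1u_2+U_2u_1+U_3u_0$, that is
\[
U_3=\frac{U_2'}{2c}+\frac{U_2}{cs}-\frac1{16c^2s^3}-\frac{\theta^2+\theta'}{4c^2s}.
\]
Since $u_0v_0=-s$, the same formulae hold for $v$ with $\theta$ changed to $-\theta$. Therefore $\theta$ is constant, and
\begin{align}
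u_0&=\mathrm{const}\cdot e^{at}e^{\theta s},\label{res}\\
2cs^2U_3&=(s^2U_2)'-\frac1{8cs}-\frac{\theta^2s}{2c},\label{U3}\\
2csW_2&=-2s^2U_2-\frac5{8c}+\frac{\theta^2s^2}{2c}.\label{W2}
\end{align}
The conditions $c'=0$ and $\theta'=0$ are the no-logarithm conditions $Q_2=0$ and $Q_3=0$ of Refs.~\cite{CB2008,CB2009}. The reduction only realizes $\theta=0$, while the family (\ref{family}) has $\theta^2=-\nu^2c$.

When $z_0\ne0$, the function $z_0+ce^{2at}$ has simple zeros. The curve $Z^n=z_0+cs$ is then irreducible, and $\Gamma$ is the whole of it. Denote by $\av\cdot$ the mean over the $n$ determinations of $Z$. The functions $\av U,\av W$ are meromorphic in $(z,t)$. By linearity, they also obey (\ref{polar}), (\ref{U3}) and (\ref{W2}) along such a line.

\subsection{Characteristic poles}
\label{secChar}

Three kinds of characteristic poles of $U$ must be considered.

(i) \textit{On a line $t=t_*$.} There $U=u_{zs}/u$ has at most a simple pole. The derivative $W_s$ has no residue, so by (\ref{uv}) the residue of $U$ is independent of $z$. The polar part of $U$ can thus be written $-d/(s(s-s_*))$, with $d$ constant.

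(ii) \textit{On a line $Z=Z_*\ne0$.} Let $u\sim u_*(s)(z-z_*)^\alpha$ and $v\sim v_*(s)(z-z_*)^\beta$. Then $U$ has at most a simple pole, with residue $\varrho=\alpha u_*'/u_*=\beta v_*'/v_*$. If $\varrho\not\equiv0$, the double pole of $U^2$ must cancel in $U^2+4u_sv_s/s$, which requires $\alpha+\beta=-2$ and $4u_*v_*=-\alpha\beta s$. The logarithmic derivative of the last relation gives $\varrho=-\alpha\beta/(2s)$. In all cases the polar part of $U$ is $-b/(s(z-z_*))$, with $b$ constant.

(iii) \textit{On the line $Z=0$.} There is no pole, because (\ref{K}) implies
\begin{equation}
N^2\le K(t)\qquad\hbox{for real $Z$ and $t$}.
\label{bound}
\end{equation}

\section{Global singularity analysis}
\label{secGlobal}

Each movable pole has its own constants $z_0,c,\theta$. The gauge question of Ref.~\cite{CB2008} amounts to asking whether $z_0$ can vary from one pole to another, and no single Laurent series can decide this.

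\subsection{Movable poles do not cross}
\label{secCross}

Suppose that $m\ge1$ movable poles pass through a point $(Z_*,t_*)$. Put $x=z-z_*$, $\lambda=s-s_*$ and $y_j=x-c_j\lambda$, where the slopes $c_1,\dots,c_m$ are distinct and nonzero. A meromorphic function without polar curve is holomorphic. If $Z_*\ne0$, we therefore have near this point
\begin{equation}
U=-\sum_{j=1}^m\Big(\frac{2c_j}{y_j^2}+\frac1{sy_j}\Big)-\frac b{sx}-\frac d{s\lambda}+\hbox{holomorphic}.
\label{decomp}
\end{equation}
If $Z_*=0$, each of the $m$ lines has $z_0=-c_js_*\ne0$. Then (\ref{decomp}) holds for $\av U$ with $b=0$, and the argument below applies to $\av U$.

We now express (\ref{U3}) on each pole in terms of the other ones, in the spirit of the locus equations of Ref.~\cite{AMM}. For a given $j$, let
\[
S_k=\sum_{l\ne j}\Big(\frac{c_j}{c_j-c_l}\Big)^k,\qquad M=S_1+b+dc_j .
\]
By (\ref{decomp}), the Laurent coefficients on the $j$-th pole behave for $\lambda\to0$ as
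\[
c_jU_2=-\frac{2(S_2-S_1)}{\lambda^2}-\frac M{s\lambda}+\cdots,\qquad
c_j^2U_3=\frac{4(S_3-S_2)}{\lambda^3}+\frac{S_2+b}{s\lambda^2}+\cdots,
\]
where the dots are holomorphic. Inserting the first expression in (\ref{U3}) gives
\[
c_j^2U_3=\frac{2(S_2-S_1)}{\lambda^3}+\frac{M/2-2(S_2-S_1)}{s\lambda^2}-\frac M{2s^2\lambda}+\cdots .
\]
The functions $\lambda^{-3}$, $s^{-1}\lambda^{-2}$, $s^{-2}\lambda^{-1}$ have poles of different orders, so their coefficients must agree. In particular, for every $j$,
\begin{equation}
S_1+b+dc_j=0,\qquad 3S_2-2S_1+b=0 .
\label{locus}
\end{equation}

Grouping the terms by pairs and by triples of indices yields the identities
\[
\sum_jS_1=\frac{m(m-1)}2,\qquad \sum_j(S_1^2-S_2)=\frac{m(m-1)(m-2)}3,
\]
\[
\sum_j\frac{S_1}{c_j}=0,\qquad \sum_j\frac{S_1^2-S_2}{c_j}=0 .
\]
Sum the first equation (\ref{locus}) with the weights $1/c_j$, then with the weights $S_1/c_j$. This gives
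\[
b\sum_j\frac1{c_j}=-md,\qquad \sum_j\frac{S_2}{c_j}=-\frac{m(m-1)}2\,d .
\]
The second equation, summed with the weights $1/c_j$, now reads $m(3m-1)d=0$. Thus $d=0$, and $S_1=-b=(m-1)/2$ for every $j$. The plain sum of the second equation is then
\[
m(m-1)\Big[\frac{3(m-1)}4-(m-2)-\frac32\Big]=-\frac{m(m^2-1)}4=0 .
\]
Consequently $m=1$ and $b=d=0$: \emph{a movable pole meets no other pole of $U$}.

Consider two movable poles which differ both in $z_0$ and in $c$. Their lines (\ref{line}) meet at some $s\ne0$, hence at a finite $t$. One of the two has $z_0\ne0$ and is present on all $n$ sheets, so the poles themselves would meet. Any two movable poles therefore share $z_0$ or share $c$. This leaves two configurations:
\begin{description}
\item[Concurrent.] All movable poles have the same $z_0$.
\item[Parallel.] They all have the same $c$, and at least two values of $z_0$ occur.
\end{description}
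The polar set is invariant under complex conjugation, so the common constant is real.

Every line $t=t_*$ meets a movable pole. So does every line $Z=Z_*\ne0$, except those with $Z_*^n=z_0$ in the concurrent case. These last lines are thus the only possible characteristic poles of $U$.

\subsection{A function without poles}
\label{secB}

Define
\begin{align}
\hbox{parallel case:}\quad& x=z-cs,& D&=\partial_s+c\,\partial_z,& B&=D^2(sU),\label{Bpar}\\
\hbox{concurrent case:}\quad& x=\frac{z-z_0}s,& D&=s\partial_s+(z-z_0)\partial_z,& B&=D(s^2U).\label{Bcon}
\end{align}
In both cases $Dx=0$, and the movable poles are level sets of $x$. By (\ref{polar}) and Section \ref{secChar}, the polar parts of $sU$ are linear in $s$ at fixed $x$ in the first case, and those of $s^2U$ depend only on $x$ in the second. Hence $B$ has no pole outside $Z=0$.

\emph{From now on the solution is assumed to have finite order.} We claim that
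\begin{equation}
B=\sum_{k\ge0}b_k(t)Z^{-k},\qquad\hbox{a finite sum with entire coefficients}.
\label{Bsum}
\end{equation}
The proof is a form of Nevanlinna's lemma on the logarithmic derivative (see Ref.~\cite{Vitter} for several variables). For ordinary differential equations, the combination of this lemma with Laurent series is used in Refs.~\cite{Eremenko,HW}.

Write $q=\Phi_1/\Phi_2$ as in the definition of finite order. For $l$ large, $Z^lB$ is entire. Since $U=u_{zs}/u$, it is a polynomial in $Z$, $s^{\pm1}$ and finitely many quotients $\Phi_Z/\Phi$, $\Phi_t/\Phi$. Here each $\Phi\not\equiv0$ is $\Phi_1$, $\Phi_2$ or one of their derivatives. Choose $(Z_1,t_1)\in\mathbb C\times\Delta$ where no $\Phi$ vanishes, and $\delta>0$ small. For large $L$, the function
\[
\psi(p)=\log|\Phi(Z_1+Lp_1,\,t_1+\delta p_2)|
\]
is subharmonic in the ball $|p|<2$ of $\mathbb C^2$. It is bounded above by $O(L^\rho)$, and $\psi(0)$ is independent of $L$. The mean value inequality gives $\int_{|p|<2}|\psi|=O(L^\rho)$, and the Riesz decomposition then gives $\int_{|p|<1}|\nabla\psi|=O(L^\rho)$.

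By concavity of the logarithm, the means of $\log^+|\Phi_Z/\Phi|$ and $\log^+|\Phi_t/\Phi|$ over $|p|<1$ are $O(\log L)$. The same follows for $\log^+|Z^lB|$. This function is subharmonic, so it is $O(\log L)$ uniformly on $|p|<1/2$. By Liouville's theorem, $Z^lB$ is a polynomial in $Z$ of bounded degree for $t$ near $t_1$, hence for all $t$.

It remains to exclude positive powers of $Z$. Let $\phi(s)$ be a test function supported in $s>0$, away from the poles of $K$. At fixed real $x$, integration by parts and (\ref{bound}) show that $\int B\phi\,ds$ stays bounded as $x\to+\infty$. Since $\phi$ is arbitrary, the highest positive power of $Z$ must have a zero coefficient. This proves (\ref{Bsum}).

\subsection{The parallel case}

The function $\av B=D^2(s\av U)$ is a polynomial in $1/z$ by (\ref{Bsum}). It has no pole on $z=0$, since $\av U$ has none. Hence $\av B_z=0$, and by (\ref{uv})
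\[
\partial_sD^2\av W=-\tfrac12\av B_z=0 .
\]
So $D^2\av W=A(z)$ is a meromorphic function of $z$ alone.

Choose a movable pole with $z_0\ne0$, and let $U_j,W_j$ be the Laurent coefficients of $\av U,\av W$ on it. The relation $\av B_z=0$ gives $(sU_3)''=0$. Then (\ref{U3}) shows that $s^2U_2-(\log s)/(8c)$ is a polynomial in $s$, and (\ref{W2}) gives
\[
A(z_0+cs)=W_2''=-\frac{\log s}{4c^2s^3}+\hbox{a rational function of }s .
\]
The left side is invariant under $t\to t+i\pi/a$, and the right side is not. The parallel case is therefore impossible.

\subsection{The concurrent case: the moduli}

Fix one movable pole $\Gamma$, with constants $c,\theta$. Since $y=s(x-c)$, the expansions (\ref{polar}) read
\begin{equation}
\begin{aligned}
s^2U&=-\frac{2c}{(x-c)^2}-\frac1{x-c}+s^2U_2+s^3U_3(x-c)+\cdots,\\
sW&=-\frac1{(x-c)^2}+\frac1{2c(x-c)}+sW_2+\cdots .
\end{aligned}
\label{polarx}
\end{equation}
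Multiplying (\ref{U3}) by $s$ and applying $s\,d/ds$ gives $2xB_x-DB=-\theta^2s^2/c$ on $\Gamma$. In the variables $(z,s)$, this is
\begin{equation}
(z-z_0)B_z-sB_s=-\theta^2s^2/c\qquad\hbox{on }\Gamma .
\label{BGamma}
\end{equation}

If $z_0=0$, the vector field $D$ is regular at $Z=0$, so $B=b_0$. If $z_0\ne0$, the sum (\ref{Bsum}) stops at $k=n-1$, because $\partial_z=n^{-1}Z^{1-n}\partial_Z$. Moreover (\ref{BGamma}) then holds for all $n$ determinations of $Z$, so the powers of $Z$ separate:
\[
b_k'=-\frac kn\,\frac{c\,b_k}{z_0+cs},\qquad 1\le k\le n-1 .
\]
Thus $b_k\propto(z_0+cs)^{-k/n}$, which is entire in $t$ only if $b_k=0$. In both cases $B$ is independent of $z$, and (\ref{BGamma}) integrates as
\[
B=\frac{\theta^2s^2}{2c}+B_0,\qquad B_0\hbox{ constant}.
\]

Consider now
\[
V=2(z-z_0)W-s^2U .
\]
By (\ref{uv}), $sV_s=-B$, so $V_z$ is independent of $t$. By (\ref{polarx}) and (\ref{W2}), $V$ is regular on $\Gamma$, with the value $-3s^2U_2+\theta^2s^2/(2c)+3/(8c)$. Hence
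\[
(z-z_0)V_z=DV+B=-2B+\theta^2s^2/c=-2B_0
\]
on $\Gamma$, and therefore everywhere. Since $V$ is meromorphic in $Z$, it contains no logarithm, and $B_0=0$. We obtain
\begin{equation}
4V=h-\theta^2s^2/c,\qquad D\big((z-z_0)W\big)=\tfrac12(DV+B)=0,
\label{moduli}
\end{equation}
with $h$ constant.

\subsection{The concurrent case: the phase}

Near a generic point of $\Gamma$, make the change of variables (\ref{change}) with $z-z_0$ in place of $z$. Then $\xi^2=x$, and $\Gamma$ has the equation $\eta\equiv\xi-\xi_1=0$ with $\xi_1^2=c$. Let $\tilde F$ be related to $r$ as $F$ is to $q$, and define $\nu$ by $\theta=i\nu\xi_1$. Since $F\tilde F=4(z-z_0)W$ and $H=-4s^2U$, the result (\ref{moduli}) means
\begin{equation}
F\tilde F=w(\xi),\qquad H=h+\nu^2s^2-2w .
\label{Hw}
\end{equation}

Write $F=e^{i\nu s\xi}f(\xi,s)$ and put
\[
\ell=\frac{w_\xi}{2w}=-\frac1\eta+O(1),\qquad \chi=\frac{f_\xi}f-\ell,\qquad \Lambda=\frac{2sf_s}{\xi f}.
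\]
The functions $\chi$ and $\Lambda$ are holomorphic at $\eta=0$. By (\ref{res}) the residue of $f$ is constant, so $\Lambda=O(\eta)$. We have $G=(\ell+\chi-i\nu s-\Lambda)F$, and the analogous relation for $\tilde F$ is obtained by changing the signs of $\chi,\Lambda,\nu$. The difference and the sum of the two equations $G_\xi/F=H$ are
\begin{align}
\chi_\xi+2\ell\chi&=\Lambda_\xi+\ell\Lambda,\label{odd}\\
\chi^2-\Lambda\chi-i\nu s\Lambda&=h-2w-\ell_\xi-\ell^2,\label{even}
\end{align}
and the cross-derivative condition for $f$ is
\begin{equation}
2s\chi_s=(\xi\Lambda)_\xi .
\label{cross}
\end{equation}

Suppose that $\Lambda=\Lambda_0(s)\eta^k+\Lambda_1(s)\eta^{k+1}+\cdots$, with $k\ge1$ and $\Lambda_0\not\equiv0$. Eliminating $\chi$ between (\ref{odd}) and (\ref{cross}) gives
\[
(\xi\Lambda)_{\xi\xi}+2\ell(\xi\Lambda)_\xi=2s\,\partial_s(\Lambda_\xi+\ell\Lambda).
\]
The order $\eta^{k-2}$ reads $\xi_1k(k-3)\Lambda_0=0$, so $k=3$. The next order expresses $4\xi_1\Lambda_1$ as a linear combination of $\Lambda_0$ and $s\Lambda_0'$ with constant coefficients. From (\ref{odd}) and (\ref{cross}),
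\[
\chi=\chi_2(s)\eta^2+\cdots,\qquad 2s\chi_2'=3\xi_1\Lambda_0 .
\]
The right side of (\ref{even}) is independent of $s$. Its orders $\eta^3$ and $\eta^4$ show that $\nu s\Lambda_0$ and $\chi_2^2-i\nu s\Lambda_1$ are constant. If $\nu\ne0$, then $\Lambda_0$, and with it $\Lambda_1$, is proportional to $1/s$. So $\nu s\Lambda_1$ is constant whether or not $\nu$ vanishes. Then $\chi_2$ is constant and $\Lambda_0=0$, a contradiction.

Therefore $\Lambda=0$, i.e.~$F_s/F=-\tilde F_s/\tilde F=i\nu\xi$. These identities and (\ref{Hw}) continue analytically to the real domain $z>\max(0,z_0)$. There we may take $\xi>0$, after changing the signs of $\xi,\nu,f$ if necessary. In that domain $\tilde F=\bar F$ and $H$ is real, so $\nu$ and $h$ are real. The equation $G_\xi=FH$ becomes $f''=(h-2|f|^2)f$, and the solution is (\ref{family}).

Finally, if $z_0\ne0$ or $n$ is odd, some closed loop in the $Z$-plane changes $\xi$ to $-\xi$. Then $F$ must be odd in $\xi$ for all $s$, which forces $\nu=0$ and $f$ odd.

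\subsection{The classification}
\label{secSummary}

The results of Sections \ref{secNew}--\ref{secGlobal} are summarized as follows.

\begin{theorem}
Let $\gamma\ne0$ and $0<\tau<\infty$. Consider a single valued solution of (\ref{FWM}) with at least one movable pole.
\begin{enumerate}
\item The response is purely nonlocal, $\Re\gamma=0$. The movable poles are pairwise disjoint and lie on curves $z=z_0+c\,e^{2t/\tau}$, which all have the same real $z_0$ or all have the same real $c$.
\item If the solution has finite order, they all have the same $z_0$. The solution is then given by (\ref{family}), with $z-z_0$ in place of $z$ and $|f|$ nonconstant. If moreover $z_0\ne0$ or $n$ is odd, then $\nu=0$ and $f$ is odd.
\end{enumerate}
Conversely, let $\Re\gamma=0$. For every real $\nu,h$ and every solution $f$ of $f''=(h-2|f|^2)f$ with $|f|$ nonconstant, (\ref{family}) defines a single valued solution of finite order with movable poles. It belongs to the reduction $(z,t)\to\xi$ only if $\nu=0$.
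\end{theorem}

\section{Conclusion}

For solutions of finite order with movable poles, the theorem settles the question left open in Ref.~\cite{CB2008}. All the movable poles share one origin $z_0$, and $(z-z_0)|\de|^2$ does depend on the reduced variable only. The stronger conclusion of Refs.~\cite{CB2008,CB2009}, that the whole solution comes from the reduction, holds if no branch point at all is allowed ($n=1$). It fails as soon as one allows the square root which the reduction itself introduces. The phase of the grating may then depend on the second variable $\sqrt z\,e^{t/\tau}$.

Formula (\ref{Kval}) lists all the laws $K(t)$ compatible with such a solution. In two-wave mixing, $\sqrt K$ is the input intensity. The reduction requires it to decay like $e^{-2t/\tau}$, while for $\nu\ne0$ it eventually grows like $e^{2t/\tau}$. The expression (\ref{Kval}) is never a nonzero constant, so two-wave mixing under steady illumination has no single valued solution of finite order with a movable pole.

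Three questions are not addressed here: the solutions without movable poles, such as the stationary one; the solutions of infinite order, for which only the first item of the theorem is proved; and, for $\Re\gamma\ne0$, the solutions whose moduli are single valued although their amplitudes are branched.

\begin{thebibliography}{99}

\bibitem{CB2008} R.~Conte and S.~Bugaychuk, Analytic structure of the four-wave mixing model in photorefractive materials, in \textit{Waves and stability in continuous media}, eds.~N.~Manganaro, R.~Monaco and S.~Rionero (World Scientific, Singapore, 2008) 177--186. arXiv:0806.1183.

\bibitem{WTC} J.~Weiss, M.~Tabor and G.~Carnevale, The Painlev\'e property for partial differential equations, J.~Math.~Phys.~\textbf{24} (1983) 522--526.

\bibitem{Weiss} J.~Weiss, The sine-Gordon equations: complete and partial integrability, J.~Math.~Phys.~\textbf{25} (1984) 2226--2235.

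\bibitem{CB2009} R.~Conte and S.~Bugaychuk, Explicit solutions of the four-wave mixing model, J.~Phys.~A \textbf{42} (2009) 192003. arXiv:0903.5476.

\bibitem{BC2009} S.~Bugaychuk and R.~Conte, Ginzburg-Landau equation for dynamical four-wave mixing in gain nonlinear media with relaxation, Phys.~Rev.~E \textbf{80} (2009) 066603. arXiv:0911.2129.

\bibitem{LMW} D.~Levi, C.R.~Menyuk and P.~Winternitz, Similarity reduction and perturbation solution of the stimulated-Raman-scattering equations in the presence of dissipation, Phys.~Rev.~A \textbf{49} (1994) 2844--2852.

\bibitem{AMM} H.~Airault, H.P.~McKean and J.~Moser, Rational and elliptic solutions of the Korteweg-de Vries equation and a related many-body problem, Comm.~Pure Appl.~Math.~\textbf{30} (1977) 95--148.

\bibitem{Vitter} A.~Vitter, The lemma of the logarithmic derivative in several complex variables, Duke Math.~J.~\textbf{44} (1977) 89--104.

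\bibitem{Eremenko} A.~Eremenko, Meromorphic traveling wave solutions of the Kuramoto-Sivashinsky equation, J.~Math.~Phys.~Anal.~Geom.~\textbf{2} (2006) 278--286.

\bibitem{HW} R.~Halburd and J.~Wang, All admissible meromorphic solutions of Hayman's equation, Int.~Math.~Res.~Not.~(2015) 8890--8902.

\end{thebibliography}

\end{document}
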